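# Relaxation of mixtures of Maxwellian molecules at the rate of the spectral gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast a spatially homogeneous mixture of Maxwellian molecules approaches equilibrium in total variation. The number of species, their masses and the initial measures are arbitrary, and no angular cutoff is imposed. McKean conjectured that a single gas relaxes at the rate given by the spectral gap of the linearized collision operator, and this has been proved. For mixtures with unequal masses, the rates known to us concern solutions that start close to equilibrium. We show that the gap $\lambda$ is the least positive eigenvalue of six explicit matrices, and we identify a critical exponent $p_*\in(2,4]$. If the initial moments of order $p_*$ are finite, the deviation from equilibrium, multiplied by $e^{\lambda t}$, converges in total variation to an element of the first eigenspace. If a moment of lower order is infinite, the rate $\lambda$ fails, and we compute the exponent that replaces it. The proof has four steps: 1) an identity that moves a Gaussian convolution onto either partner of a collision; 2) a comparison with an Edgeworth-type approximate solution, in smoothed total variation norms; 3) a proof of strong convergence without rate; 4) the removal of the smoothing, at no cost in the exponent.

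**Contents.** 1. Introduction and new results. 2. Proofs. A. Appendix.

## 1 Introduction and new results

McKean [20] observed that the relaxation of a Maxwellian gas resembles the central limit theorem. This leads one to expect that low moments govern the distance from equilibrium, as in an Edgeworth expansion, and that the linearized equation predicts the exact rate. We prove this for gas mixtures. Here the species also exchange momentum and heat, and both the rate and the moments needed to attain it depend on the masses.

### 1.1 The equation

The gas consists of $N\ge1$ species. Species $i$ has molecular mass $m_i>0$, number density $n_i>0$ and velocity probability density $f_i(\cdot,t)$ on $\mathbb R^3$. These densities satisfy

$$\partial_tf_i(v)=\sum_{j=1}^Nn_j\int_{\mathbb R^3}\int_{S^2}\big[f_i(v')f_j(w')-f_i(v)f_j(w)\big]\,b_{ij}(\cos\theta)\,d\sigma\,dw, \tag{1.1}$$

where $\theta$ is the angle between $\sigma$ and $v-w$, and

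$$v'=\frac{m_iv+m_jw+m_j|v-w|\sigma}{m_i+m_j},\qquad w'=\frac{m_iv+m_jw-m_i|v-w|\sigma}{m_i+m_j}.$$

Put $\beta_{ij}(d\theta)=2\pi b_{ij}(\cos\theta)\sin\theta\,d\theta$ on $(0,\pi)$. We assume throughout:

**(H1)** The kernels $b_{ij}=b_{ji}\ge0$ are measurable, and $\int\theta^2d\beta_{ij}<\infty$.

**(H2)** The graph that joins $i$ and $j$ when $\beta_{ij}\ne0$ is connected. If $N=1$, then $\beta_{11}\neq0$.

These hypotheses cover all integrable kernels and the singular kernels of inverse fifth-power forces. Collisions within a species may be absent when $N\ge2$.

We take probability measures of finite energy as initial data. Let $\bar v$ and $T$ be the barycentric velocity and the temperature of the mixture. If $T=0$ nothing evolves, so assume $T>0$. Let $\mu_i(t)$ be the law of $x=\sqrt{m_i/T}\,(v-\bar v)$ for species $i$. Then

$$\sum_in_i\sqrt{m_i}\int x\,d\mu_i(0)=0,\qquad\sum_in_i\int(|x|^2-3)\,d\mu_i(0)=0. \tag{1.2}$$

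Write $\gamma_\tau$ for the centered Gaussian law with covariance $\tau I$. In these variables the equilibrium of every species is $\gamma=\gamma_1$.

For a pair $(i,j)$ set $a=\sqrt{m_i/(m_i+m_j)}$ and $\bar a=\sqrt{1-a^2}$. A collision sends $(x,y)$ to

$$x'=az+\bar a|g|\sigma,\quad y'=\bar az-a|g|\sigma,\qquad\text{where }z=ax+\bar ay,\quad g=\bar ax-ay.$$

Let $\langle\cdot\rangle$ denote the average over the unit vectors $\sigma$ at angle $\theta$ from $g$. For finite signed measures $F_1,F_2$ define

$$\int\psi\,d\mathcal C^\theta_{ij}(F_1,F_2)=\iint\langle\psi(x')\rangle\,F_1(dx)F_2(dy),$$

$$Q_{ij}(F_1,F_2)=\int\big[\mathcal C^\theta_{ij}(F_1,F_2)-F_2(\mathbb R^3)F_1\big]d\beta_{ij}.$$

We often drop the indices of $\mathcal C$. The symbol $\|\cdot\|$ denotes the total variation norm, maximized over the species in the case of a vector. Clearly $\|\mathcal C(F_1,F_2)\|\le\|F_1\|\,\|F_2\|$.

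Since $\langle x'-x\rangle=-\bar a(1-\cos\theta)g$ and $|x'-x|\le\theta|g|$, Taylor's formula gives

$$\big|\langle\psi(x')\rangle-\psi(x)+\bar a(1-\cos\theta)\,g\cdot\nabla\psi(0)\big|\le C\theta^2\|\nabla^2\psi\|_\infty(|x|^2+|y|^2). \tag{1.3}$$

Thus $Q_{ij}$ can be tested against $\psi\in C^2_b$ when second moments are finite. A *solution* is a weakly continuous curve $\mu(t)=(\mu_i(t))_i$ of probability measures, with locally bounded second moments, such that

$$\partial_t\mu_i=\sum_jn_jQ_{ij}(\mu_i,\mu_j) \tag{1.4}$$

holds in time-integrated form against $C_b^2$. Solutions exist for all data, by iteration for integrable kernels [25] and by the usual truncation in general [1]. Our results apply to every solution. We write $M_p=\max_i\int|x|^pd\mu_i(0)$.

### 1.2 The problem and its motivations

The linearized operator is defined on vectors of polynomials by

$$(LH)_i\,\gamma=\sum_jn_j\big[Q_{ij}(H_i\gamma,\gamma)+Q_{ij}(\gamma,H_j\gamma)\big].$$

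We regard it as an operator in $L^2(\gamma)^N$, with scalar product $\sum_in_i\int H_iH_i'\,d\gamma$. Let $\lambda$ be its spectral gap. McKean's problem for a mixture is to decide for which data

$$\|\mu(t)-\gamma\|\le Ce^{-\lambda t}. \tag{1.5}$$

The spectrum can be computed as in the one-species theory [24, 2]. For each pair $(i,j)$ put

$$s=2a\bar a\sin(\theta/2),\qquad r=\sqrt{1-s^2},\qquad u=(a^2+\bar a^2\cos\theta)/r.$$

Then $r,s\in(0,1)$ are symmetric in $(i,j)$, and $s^2$ and $1-r$ are $O(\theta^2)$. With $P_\ell$ the Legendre polynomials, define $N\times N$ matrices by

$$(A_{q,\ell}\,c)_i=\sum_jn_j\int\Big[\big(1-r^qP_\ell(u)\big)c_i-s^qP_\ell\big(\sin\tfrac\theta2\big)c_j\Big]d\beta_{ij}. \tag{1.6}$$

They are symmetric for the scalar product $(c,c')=\sum_in_ic_ic_i'$. For real $p\ge2$, write $A_p=A_{p,0}$ and let $\Lambda(p)$ be its least eigenvalue.

**Proposition 1.1.**

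*(a) The function $\Lambda$ is continuous and strictly increasing, with $\Lambda(2)=0$. The eigenvalue $\Lambda(p)$ has an eigenvector $c^p$ with all entries at least $1$.*

*(b) The operator $L$ has a complete orthogonal system of polynomial eigenvectors. Its kernel is spanned by the $N$ constant vectors, the components of $(\sqrt{m_i}\,x)_i$, and $(|x|^2-3)_i$.*

*(c) The gap $\lambda$ is the least positive eigenvalue of the six matrices*

$$A_{1,1},\quad A_{2,0},\quad A_{2,2},\quad A_{3,1},\quad A_{3,3},\quad A_{4,0}.$$

The proof is in A.1. Since $0<\lambda\le\Lambda(4)$, there is a unique **critical exponent** $p_*\in(2,4]$ with

$$\Lambda(p_*)=\lambda.$$

### 1.3 Earlier work on the rate of relaxation

Three groups of results bear on (1.5).

1) *One Maxwellian species.* Fourier metrics give exponential weak convergence [14, 23]. Carlen, Gabetta and Toscani [8] reached every rate below $\lambda$ in total variation, for smooth data and integrable kernels. Carlen and Lu [9] showed that heavy tails slow the convergence down. The closest result to ours is that of Dolera and Regazzini [11], who proved (1.5) for $N=1$. They assume a finite fourth moment, power decay of the Fourier transform of the datum, and $\int\theta\,d\beta_{11}<\infty$. They also show by examples that the order four cannot be lowered.

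2) *One species with hard potentials.* The gap rate is due to Mouhot [21], and to Lu and Mouhot [19] for measure data. These proofs use the instantaneous creation of moments, which does not occur for Maxwellian molecules.

3) *Mixtures.* Lower bounds for the gap and convergence near equilibrium are established in [10, 6, 4]. The large-amplitude theory of [17] measures closeness to equilibrium by relative entropy. For the homogeneous system, existence and moment bounds for hard potentials are given in [15], and monotonicity of the Fisher information in [12]. Exact solutions for Maxwellian mixtures are constructed in [3].

We know of no earlier proof of (1.5) for general data when the masses differ.

### 1.4 The main results

**Theorem 1.2.** *Assume (H1) and (H2). Let $\mu$ be a solution satisfying (1.2), and suppose that $M_p<\infty$ for some $p\in[2,4]$.*

*(i) If $p<p_*$, then $\|\mu(t)-\gamma\|=o(e^{-\Lambda(p)t})$ as $t\to\infty$. In particular, finite energy suffices for convergence in total variation.*

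*(ii) If $p\ge p_*$, there is a vector of polynomials $H$ with $LH=-\lambda H$ such that*

$$\max_i\big\|\mu_i(t)-\gamma-e^{-\lambda t}H_i\gamma\big\|=o(e^{-\lambda t}).$$

*In particular, (1.5) holds. The vector $H$ is a polynomial function of the initial moments of order at most $\lfloor p_*\rfloor$, and this function is not identically zero.*

The moment thresholds are sharp for every initial datum.

**Theorem 1.3.** *Assume (H1) and (H2), and let $\mu$ be a solution satisfying (1.2). Suppose that $\|\mu(t)-\gamma\|=O(e^{-\alpha t})$ with $0<\alpha\le\lambda$. Then $M_q<\infty$ for every $q>2$ with $\Lambda(q)<\alpha$. If $\alpha=\lambda$ and $p_*=4$, then also $M_4<\infty$.*

*Remarks.*

1. In case (ii), $e^{\lambda t}\|\mu(t)-\gamma\|$ has a positive limit unless the initial moments lie in a proper algebraic set. If instead $p_0=\sup\{p:M_p<\infty\}$ is less than $p_*$, the two theorems give
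$$\limsup_{t\to\infty}t^{-1}\log\|\mu(t)-\gamma\|=-\Lambda(p_0).$$
When $p_*<4$ we do not claim that the endpoint condition $M_{p_*}<\infty$ is necessary for (1.5).

2. The critical exponent can be arbitrarily close to 2. Take $N=2$, with fixed densities and fixed nonzero kernels $b_{11},b_{12},b_{22}$. The positive eigenvalue of $A_{2,0}$ is
$$(n_1+n_2)\frac{4m_1m_2}{(m_1+m_2)^2}\int\sin^2\tfrac\theta2\,d\beta_{12}.$$
The terms $i=j$ in (A.1) below give $\Lambda(p)\ge c\,(p-2)$ on $[2,4]$, with $c>0$ independent of the masses. Hence $p_*-2\le Cm_1/m_2$.

3. For $N=1$ one finds $\lambda=\Lambda(4)=\frac{n_1}2\int\sin^2\theta\,d\beta_{11}$, so $p_*=4$. This recovers the rate of [11] without its assumptions of Fourier decay and weak cutoff. The constant in [11] is independent of the kernel. Ours depends on the kernels and the masses, and we do not estimate it.

### 1.5 A smoothing identity

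For a finite signed measure $F$ and $h>0$, put

$$|F|_h=\|F*\gamma_{1/h^2}\|.$$

This increases to $\|F\|$ as $h\to\infty$. Such norms underlie the convolution metrics that Rachev and Yukich [22] introduced for the central limit theorem. They are suited to (1.4) because of the following statement, in which $\hat F(\xi)=\int e^{i\xi\cdot x}dF$.

**Theorem 1.4.** *For every pair of species, every $\theta\in(0,\pi)$ and every $\tau>0$,*

$$\mathcal C(F_1,F_2)*\gamma_\tau=\mathcal C(F_1*\gamma_{\tau/r^2},F_2)=\mathcal C(F_1,F_2*\gamma_{\tau/s^2}). \tag{1.7}$$

*Consequently,*

$$|\mathcal C(F_1,F_2)|_h\le\min\big\{|F_1|_{rh}\|F_2\|,\ \|F_1\|\,|F_2|_{sh}\big\}. \tag{1.8}$$

It is classical that smoothing both arguments commutes with collisions [2]. In (1.7) the whole Gaussian is placed on one argument. As a result, a collision acts on these norms like the weighted sum $rX+sY$ of two independent vectors, although it is nonlinear in the velocities.

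The decay is then governed by the operator

$$(\mathcal AW)_i(h)=\sum_jn_j\int\big[W_i(rh)+W_j(sh)-W_i(h)\big]d\beta_{ij},$$

which satisfies $\mathcal A(h^pc)=-h^pA_pc$. For $N=1$, $e^{-\Lambda(p)t}$ is the expected sum of the $p$-th powers of the weights on McKean's random tree, the quantity used in [13, 11]. The matrix $A_p$ plays this role for several species.

## 2 Proofs

Three auxiliary propositions are stated where they are needed and proved in the Appendix. Constants $C$ may depend on the solution and may change from line to line.

### 2.1 Proof of Theorem 1.4

The reflection that exchanges the directions of $\xi$ and $g$ shows that $\langle e^{i\bar a|g|\xi\cdot\sigma}\rangle$ equals the average of $e^{i\bar a|\xi|\sigma\cdot g}$ over the unit vectors $\sigma$ at angle $\theta$ from $\xi$. In Fourier variables, $\langle\cdot\rangle$ will denote this second average. We obtain Bobylev's identity [2, 3]:

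$$\widehat{\mathcal C(F_1,F_2)}(\xi)=\big\langle\hat F_1(\xi^+)\hat F_2(\xi^-)\big\rangle,\qquad\xi^+=a^2\xi+\bar a^2|\xi|\sigma,\quad\xi^-=a\bar a(\xi-|\xi|\sigma). \tag{2.1}$$

For fixed $\theta$ we have $|\xi^+|=r|\xi|$ and $|\xi^-|=s|\xi|$, whatever the azimuth of $\sigma$. Therefore

$$e^{-\tau|\xi|^2/2}=e^{-\tau|\xi^+|^2/(2r^2)}=e^{-\tau|\xi^-|^2/(2s^2)},$$

which proves (1.7). Taking norms gives (1.8). ∎

### 2.2 Proof of Theorem 1.2

Put $k=\lfloor p\rfloor$ and $\kappa=\min\{\lambda,\Lambda(p)\}$. We use three elementary facts. First,

$$|\hat F(\xi)|\le e^{1/2}|F|_{|\xi|}. \tag{2.2}$$

Second, if $\|\chi\|_\infty\le1$, the derivatives of order $m$ of $\chi*\gamma_{1/h^2}$ are bounded by $C_mh^m$. By Taylor's formula, a measure $F$ whose moments of order at most $m$ vanish therefore satisfies

$$|F|_h\le C\int\min\{(h|x|)^m,(h|x|)^{m+1}\}\,d|F|. \tag{2.3}$$

Third, let $F(t)$ be absolutely continuous in $L^1$, let $\mathcal N\le\|\cdot\|$ be a seminorm, and let $\nu\ge0$. Writing $F+\delta F'=(1-\delta\nu)F+\delta(F'+\nu F)$, we see that for almost every $t$

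$$\frac d{dt}\mathcal N(F)\le\mathcal N(F'+\nu F)-\nu\,\mathcal N(F). \tag{2.4}$$

By (1.3) and (1.4), each curve $\mu_i(t)*\gamma_\tau$ is locally Lipschitz in $L^1$, so (2.4) applies to it.

#### 2.2.1 An approximate solution

We use the closure of the moment equations [16] to remove the low moments, as is done for one species in [8].

For a polynomial $\Phi$ with $\Phi(-\xi)=\overline{\Phi(\xi)}$, let $\Gamma[\Phi]$ be the signed measure with Fourier transform $\Phi(\xi)e^{-|\xi|^2/2}$. It has the form $H\gamma$ with $H$ a polynomial, and we identify $H$ with $\Phi$. For vectors of such polynomials without constant term, (2.1) gives

$$(L\Phi)_i(\xi)=\sum_jn_j\int\big\langle\Phi_i(\xi^+)+\Phi_j(\xi^-)-\Phi_i(\xi)\big\rangle\,d\beta_{ij}. \tag{2.5}$$

Define also

$$B(\Phi,\Psi)_i(\xi)=\sum_jn_j\int\big\langle\Phi_i(\xi^+)\Psi_j(\xi^-)\big\rangle\,d\beta_{ij}.$$

Let $V_k$ be the space of such vectors of degree at most $k$ that are orthogonal to $\ker L$. Let $\Pi_k$ be truncation to degree $k$.

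**Proposition 2.1.** *The map $B$ sends homogeneous polynomial vectors of degrees $q_1,q_2\ge1$ to one of degree $q_1+q_2$. For each $\Phi^0\in V_k$, the problem*

$$\Phi'=L\Phi+\Pi_kB(\Phi,\Phi),\qquad\Phi|_{t=0}=\Phi^0,$$

*has a global solution, and $e^{\lambda t}\Phi(t)$ converges to some $\Phi^\infty$ with $L\Phi^\infty=-\lambda\Phi^\infty$. The map $\Phi^0\mapsto\Phi^\infty$ is polynomial. Its linear part is the orthogonal projection onto $V_k\cap\ker(L+\lambda)$.*

See A.2 for the proof. Let $\Phi_i^0$ be the Taylor polynomial of degree $k$ of $e^{|\xi|^2/2}\hat\mu_i(\xi,0)-1$. By (1.2), $\Phi^0\in V_k$. Set

$$G_i=\Gamma[1+\Phi_i],\qquad R_i=\mu_i-G_i.$$

By (2.1), the residual of $G$ is

$$E_i:=\sum_jn_jQ_{ij}(G_i,G_j)-\partial_tG_i=\Gamma\big[\big((1-\Pi_k)B(\Phi,\Phi)\big)_i\big].$$

Its moments of order at most $k$ vanish. Proposition 2.1 and (2.3) give

$$\|G_i-\gamma\|\le Ce^{-\lambda t},\qquad\|E_i\|\le Ce^{-2\lambda t},\qquad|E_i|_h\le Ce^{-2\lambda t}h^{k+1}. \tag{2.6}$$

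The moments of $R_i(0)$ of order at most $k$ also vanish. Split the integral in (2.3) at a large radius and use $M_p<\infty$. For each $\delta>0$ we find $C_\delta$ such that

$$|R_i(0)|_h\le\delta h^p+C_\delta h^{k+1}\qquad(h>0). \tag{2.7}$$

#### 2.2.2 The smoothed distance

By (1.3), applied to truncations of linear functions, the mean velocities of $\mu$ solve the linear system $c'=-A_{1,1}c$. So do those of $G$. Hence $R_i(t)$ has zero mass and zero mean for all $t$, and $|R_i(t)|_h\le Ch^2$ locally uniformly in time.

Subtracting the equations for $\mu$ and $G$ gives

$$\partial_tR_i=\sum_jn_j\int\big[\mathcal C(R_i,\mu_j)+\mathcal C(G_i,R_j)-R_i\big]d\beta_{ij}+E_i.$$

Let $\eta(\varepsilon)=\max_{i,j}\int_0^\varepsilon\theta^2d\beta_{ij}$. In the contribution of the angles $\theta<\varepsilon$, the linear terms of (1.3) cancel, because $\mu$ and $G$ have the same means. That contribution therefore has $|\cdot|_h$ norm at most $C\eta(\varepsilon)h^2$, locally uniformly in time. Apply (2.4) with $\nu=\sum_jn_j\beta_{ij}((\varepsilon,\pi))$. For each $h$ and almost every $t$,

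$$\frac d{dt}|R_i|_h\le\sum_jn_j\int_\varepsilon^\pi\Big[|\mathcal C(R_i,\mu_j)|_h-|R_i|_h+|\mathcal C(G_i,R_j)|_h\Big]d\beta_{ij}+C\eta(\varepsilon)h^2+|E_i|_h. \tag{2.8}$$

The next comparison principle adapts the truncation argument of Toscani and Villani [23]. It is proved in A.3.

**Proposition 2.2.** *Let $z_i(h,t)$, for $0<h\le h_0$ and $t\ge0$, be continuous in $h$ and locally absolutely continuous in $t$, with $z_i(h,0)\le0$. Suppose that on each bounded time interval $z_i\le Ch^2$ and $0\le K(t)\le C$. Suppose also that on each such interval, for all $h$ and $\varepsilon$ and almost every $t$,*

$$\partial_tz_i(h)\le\sum_jn_j\int_\varepsilon^\pi\big[z_i(rh)-z_i(h)+K(t)z_j(sh)\big]d\beta_{ij}+o_\varepsilon h^2,$$

*where the constants $o_\varepsilon\ge0$ tend to zero with $\varepsilon$. Then $z_i\le0$.*

Choose $K(t)=1+Ce^{-\lambda t}\ge\|G(t)\|$. By (1.8), the bracket in (2.8) is at most

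$$|R_i|_{rh}-|R_i|_h+K(t)|R_j|_{sh}.$$

Define

$$W(h,t)=\exp\Big(C_1\int_0^te^{-\lambda t'}dt'\Big)\Big[\delta e^{-\Lambda(p)t}h^pc^p+w(t)h^{k+1}c^{k+1}\Big],$$

where $w'=-\Lambda(k+1)w+C_2e^{-2\lambda t}$ and $w(0)=C_\delta$. For large $C_1$ and $C_2$, independent of $\delta$,

$$\partial_tW_i\ge(\mathcal AW)_i+(K-1)\sum_jn_j\int W_j(sh)\,d\beta_{ij}+|E_i|_h.$$

On each interval $(0,h_0]$, the angles $\theta<\varepsilon$ contribute $O(\eta(\varepsilon)h^2)$ to the right side. By (2.7) and (2.8), Proposition 2.2 applies to $z_i=|R_i|_h-W_i$.

Since $\kappa<\min\{\Lambda(k+1),2\lambda\}$, we obtain, for some $\kappa'>\kappa$ and every $\delta>0$,

$$|R_i(t)|_h\le C\delta\,e^{-\Lambda(p)t}h^p+C'_\delta\,e^{-\kappa't}h^{k+1},$$

with $C$ independent of $\delta$. Consequently, for every $h_0$,

$$\sup_{h\le h_0}h^{-p}|R_i(t)|_h=o(e^{-\kappa t}). \tag{2.9}$$

The left side is also bounded on bounded time intervals.

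#### 2.2.3 Removal of the smoothing

By (2.2), (2.6) and (2.9), $\mu_i(t)$ converges weakly to $\gamma$. We first need strong convergence, without a rate.

**Proposition 2.3.** *As $t\to\infty$, $\|\mu(t)-\gamma\|\to0$.*

The proof is in A.4. Next, $\Lambda(4)$ does not exceed any diagonal entry of $A_4$, and $r>0$. Hence, for every $i$,

$$\lambda\le\Lambda(4)\le\sum_jn_j\int(1-r^4)\,d\beta_{ij}<\sum_jn_j\beta_{ij}((0,\pi))\le\infty.$$

We can therefore fix $\epsilon_0>0$ and a small $\theta_0>0$ such that, for every $i$,

$$\sum_jn_j\beta_{ij}((\theta_0,\pi))\ge\lambda+3\epsilon_0,\qquad\sum_jn_j\beta_{ij}((\pi-\theta_0,\pi))\le\epsilon_0.$$

We now bound the terms of (2.8) uniformly in $h$.

*The first collision term.* For $\theta\le\theta_0$,

$$|\mathcal C(R_i,\mu_j)|_h-|R_i|_h\le|R_i|_{rh}-|R_i|_h\le0.$$

For $\theta>\theta_0$, (1.7) gives $\mathcal C(R_i,\gamma)=\mathcal C(R_i,\delta_0)*\gamma_{s^2}$, where $\delta_0$ is the unit mass at the origin. By (1.8),

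$$|\mathcal C(R_i,\mu_j)|_h\le|R_i|_{r/s}+\|R_i\|\,\|\mu_j-\gamma\|.$$

The ratio $r/s$ is bounded on this range, so the first summand is $o(e^{-\kappa t})$ by (2.9).

*The second collision term.* We can write $G_i=\tilde G_i*\gamma_{1/2}$ with $\|\tilde G_i\|\le C$. By (1.7), $\mathcal C(G_i,R_j)=\mathcal C(\tilde G_i,R_j)*\gamma_{r^2/2}$. For $\theta\le\pi-\theta_0$ the number $r$ is bounded below, so (1.8) and (2.9) give

$$|\mathcal C(G_i,R_j)|_h\le C|R_j|_{\sqrt2s/r}\le\theta^2\,o(e^{-\kappa t}).$$

For $\theta>\pi-\theta_0$ we use the bound $K(t)\|R_j\|$.

Insert these estimates in (2.8) and let $\varepsilon\to0$. By Proposition 2.3 and (2.6), there is $t_0$, independent of $h$, such that for almost every $t\ge t_0$

$$\frac d{dt}|R_i|_h\le-(\lambda+3\epsilon_0)|R_i|_h+2\epsilon_0\|R\|+o(e^{-\kappa t}).$$

The last term is independent of $h$. Integrate, let $h\to\infty$ and maximize over $i$:

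$$\|R(t)\|\le e^{-(\lambda+3\epsilon_0)(t-t_0)}\|R(t_0)\|+\int_{t_0}^te^{-(\lambda+3\epsilon_0)(t-t')}\Big[2\epsilon_0\|R(t')\|+o(e^{-\kappa t'})\Big]dt'.$$

Since $\kappa<\lambda+\epsilon_0$, Gronwall's lemma yields

$$\|R(t)\|=o(e^{-\kappa t}). \tag{2.10}$$

#### 2.2.4 Conclusion

We have $\mu_i-\gamma=\Gamma[\Phi_i]+R_i$. If $p<p_*$, then $\kappa=\Lambda(p)<\lambda$, and (i) follows from (2.6) and (2.10).

For (ii) we may take $p=p_*$. Then $\kappa=\lambda$, and the expansion holds with $H_i\gamma=\Gamma[\Phi_i^\infty]$.

It remains to show that $H$ is not identically zero. By (A.2) below, an eigenvector of $L$ with eigenvalue $-\lambda$ and degree $q\ge2$ satisfies $\Lambda(q)\le\lambda$, that is, $q\le p_*$. Thus the whole eigenspace lies in $V_k$, and the polynomial map $\Phi^0\mapsto\Phi^\infty$ has a nonzero linear part. Small, bounded, compactly supported perturbations of the Gaussian density realize every $\Phi^0$ in a neighborhood of $0$ in $V_k$. This proves the last assertion. ∎

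### 2.3 Proof of Theorem 1.3

Suppose that $M_p<\infty$ for some $p\ge2$ with $\Lambda(p)<\alpha$. This holds for $p=2$, and it forces $p<p_*\le4$. Put

$$q_1=\min\{p+1,4\},\qquad\alpha_1=\Lambda(p)+\alpha/2.$$

We claim that

$$M_q<\infty\quad\text{whenever }p<q<q_1\text{ and }\Lambda(q)<\min\{\alpha,\alpha_1\}. \tag{2.11}$$

Since $\Lambda$ is uniformly continuous on $[2,4]$, finitely many applications of (2.11) prove the first assertion of the theorem.

#### 2.3.1 A nonnegative supersolution

Construct $\Phi$ and $R$ as in Subsection 2.2, with the present $p$. For $|\xi|\le1$ set $y_i=e^{|\xi|^2/2}\hat R_i$. By (2.2), (2.9), (2.6) and the hypothesis,

$$|y_i|\le C|\xi|^pe^{-\Lambda(p)t},\qquad|y_i|\le Ce^{-\alpha t},\qquad\text{and hence}\quad|y_i|\le C|\xi|e^{-\alpha t/2}. \tag{2.12}$$

By (2.1),

$$\partial_ty_i=\sum_jn_j\int\big\langle y_i(\xi^+)+y_j(\xi^-)-y_i(\xi)+S_{ij}\big\rangle\,d\beta_{ij}+\big((1-\Pi_k)B(\Phi,\Phi)\big)_i,$$

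where

$$S_{ij}=y_i(\xi^+)\Phi_j(\xi^-)+(\Phi_i+y_i)(\xi^+)\,y_j(\xi^-).$$

Average this equation over the sphere $|\xi|=\rho\le1$, and let $Y_i(\rho,t)$ be the average of $y_i$. It is real. Under this average and $\langle\cdot\rangle$, the law of the pair $(\xi^+,\xi^-)$ is invariant under rotations. The linear terms therefore give $\mathcal AY$. We estimate the others in turn.

- We have $\xi^+\cdot\xi^-=a\bar a(a^2-\bar a^2)(1-\cos\theta)\rho^2$. Thus the conditional mean of $\xi^-$ given $\xi^+$, which is parallel to $\xi^+$, has length at most $C\theta^2\rho$. The part of $\Phi_j(\xi^-)$ of degree at least two is $O(s^2\rho^2e^{-\lambda t})$. Hence the average of $y_i(\xi^+)\Phi_j(\xi^-)$ is $O(\theta^2\rho^{p+1}e^{-(\Lambda(p)+\lambda)t})$.
- By (2.12), the second summand of $S_{ij}$ is $O(\theta^2\rho^{p+1}e^{-\alpha_1t})$.
- The average of the polynomial term contains only even degrees greater than $2$. It is $O(\rho^4e^{-2\lambda t})$.

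Altogether,

$$|\partial_tY-\mathcal AY|\le C\rho^{q_1}e^{-\alpha_1t}.$$

Also $|\partial_\rho Y|\le C\rho$ locally uniformly in time, since $R_i$ has zero mass and mean. So the angles $\theta<\varepsilon$ contribute $O(\eta(\varepsilon)\rho^2)$ to $\mathcal AY$.

At time zero, $\mu_i$ and $G_i$ have the same second moments. Moreover, $\frac{\sin\zeta}\zeta-1+\frac{\zeta^2}6\ge c_0\min\{\zeta^2,\zeta^4\}$ for some $c_0>0$. Therefore

$$Y_i(\rho,0)\ge\tau_i(\rho)-C\rho^4,\qquad\tau_i(\rho):=c_0\int\min\{(\rho|x|)^2,(\rho|x|)^4\}\,d\mu_i(0).$$

Set $W=Y+w(t)\rho^{q_1}c^{q_1}$, where $w'=-\Lambda(q_1)w+C_3e^{-\alpha_1t}$ and $w(0)=C_3$. For large $C_3$,

$$\partial_tW\ge\mathcal AW,\qquad W_i(\rho,0)\ge\tau_i(\rho).$$

Proposition 2.2, applied to $-W$, gives $W\ge0$. For $q$ as in (2.11), choose $\alpha_2$ with $\Lambda(q)<\alpha_2<\min\{\alpha,\alpha_1,\Lambda(q_1)\}$. Then

$$0\le W_i(\rho,t)\le C\min\{\rho^2,e^{-\alpha_2t}\}. \tag{2.13}$$

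#### 2.3.2 Finiteness of the moments

For $J\ge1$ put

$$I_i(t)=\int_0^1W_i(\rho,t)\min\{\rho^{-q},J\}\frac{d\rho}\rho,\qquad I=\sum_in_ic_i^qI_i.$$

Let $0<\zeta<1$. Since $\min\{(\rho/\zeta)^{-q},J\}\ge\zeta^q\min\{\rho^{-q},J\}$, a change of variable and (2.13) give

$$\int_0^1W_i(\zeta\rho,t)\min\{\rho^{-q},J\}\frac{d\rho}\rho\ge\zeta^qI_i(t)-C(1-\zeta^q)e^{-\alpha_2t},$$

with $C$ independent of $J$.

In the inequality $\partial_tW\ge\mathcal AW$, discard the nonnegative term $W_j(s\rho)$ for $\theta<\theta_1$. Apply the last bound with $\zeta=r$ for all angles, and with $\zeta=s$ for $\theta\ge\theta_1$. The errors are integrable against $\beta_{ij}$. Pairing with $c^q$ gives

$$I'\ge-\Lambda'I-C_{\theta_1}e^{-\alpha_2t},\qquad\Lambda'=\Lambda(q)+C\eta(\theta_1).$$

Fix $\theta_1$ so small that $\Lambda'<\alpha_2$. By (2.13), $I(t)\le CJ(1+t)e^{-\alpha_2t}$, so $e^{\Lambda't}I(t)\to0$. Integration over $(0,\infty)$ bounds $I(0)$ independently of $J$. Letting $J\to\infty$, we find

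$$\int_0^1\tau_i(\rho)\rho^{-q-1}d\rho<\infty.$$

For $|x|\ge1$, the range $\rho\le1/|x|$ contributes $c_0|x|^q/(4-q)$ to this integral. Hence $M_q<\infty$, which proves (2.11).

#### 2.3.3 The case $p_*=4$

Let $\alpha=\lambda=\Lambda(4)$. By the first assertion we may choose $p\in(3,4)$ with $\Lambda(p)>\lambda/2$. Then $q_1=4$ and $\alpha_1>\lambda$, so $W(1,t)=O(e^{-\lambda t})$.

Suppose that species $i_0$ has an infinite fourth moment. Then $\tau_{i_0}(\rho)/\rho^4\to\infty$ as $\rho\to0$. Let $e_{i_0}$ be the corresponding coordinate vector of $\mathbb R^N$. For every $J$ there is $J'$ such that

$$U(\rho,t)=J\rho^4e^{-tA_4}e_{i_0}-J'\rho^5e^{-\Lambda(5)t}c^5$$

satisfies $U(\cdot,0)\le W(\cdot,0)$ on $(0,1]$. Since $\partial_tU=\mathcal AU$, Proposition 2.2 gives $U\le W$. Pairing with $c^4$ at $\rho=1$ yields

$$\liminf_{t\to\infty}e^{\lambda t}\big(c^4,W(1,t)\big)\ge Jn_{i_0}.$$

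As $J$ is arbitrary, this is a contradiction. ∎

## A Appendix

### A.1 Proof of Proposition 1.1

By the symmetry of $r$, $s$ and $\beta_{ij}$,

$$(c,A_pc)=\sum_{i,j}n_in_j\int\Big[(1-r^p-s^p)c_i^2+\tfrac12s^p(c_i-c_j)^2\Big]d\beta_{ij}. \tag{A.1}$$

Hence $\Lambda(2)=0$, and by (H2) the kernel of $A_2$ consists of the constant vectors. The matrix $A_p$ is irreducible, has nonpositive off-diagonal entries, and depends continuously on $p$. The Perron–Frobenius theorem provides $c^p$. For $c$ with positive entries, (1.6) shows that $(c,A_pc)$ is strictly increasing in $p$. Thus $\Lambda$ is strictly increasing, and (a) is proved.

Under the identification of 2.2.1, homogeneous polynomials of degree $q$ correspond to Hermite polynomials of degree $q$. They split into orthogonal subspaces spanned by $|\xi|^q\mathcal Y(\xi/|\xi|)$, where $\mathcal Y$ is a spherical harmonic of degree $\ell\in\{q,q-2,\dots\}$.

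The cosines of the angles that $\xi^+$ and $\xi^-$ make with $\xi$ are $u$ and $\sin(\theta/2)$. The average of $\mathcal Y$ over a circle equals its value at the pole multiplied by $P_\ell$ of the corresponding cosine. By (2.5), $L$ therefore acts on $c\,|\xi|^q\mathcal Y$ as $-A_{q,\ell}$ acts on $c$, for $q\ge1$. Constants are annihilated. This gives a complete orthogonal system of eigenvectors.

Since $|P_\ell|\le1$, for $q\ge2$ we have

$$(c,A_{q,\ell}\,c)\ge(|c|,A_q|c|)\ge\Lambda(q)\,(c,c), \tag{A.2}$$

where $|c|=(|c_i|)_i$. All matrices with $q\ge3$ are thus positive definite. For $A_{2,2}$ and $c\ne0$ the first inequality is strict, because $1-u^2=\bar a^4\sin^2\theta/r^2>0$ implies $P_2(u)<1$. Finally,

$$(c,A_{1,1}c)=\tfrac12\sum_{i,j}n_in_j(\bar ac_i-ac_j)^2\int(1-\cos\theta)\,d\beta_{ij},$$

which vanishes exactly when $c_i$ is proportional to $\sqrt{m_i}$. This proves (b).

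By (A.2), the eigenvalues of degree $q\ge4$ are at least $\Lambda(4)$, which is an eigenvalue of $A_{4,0}$. This proves (c). ∎

### A.2 Proof of Proposition 2.1

Write $|\xi|\sigma=\cos\theta\,\xi+\sin\theta\,\zeta$, with $\zeta$ uniform on the circle of radius $|\xi|$ orthogonal to $\xi$. The odd moments of $\zeta$ vanish. For any vector $e$, the average $\langle(e\cdot\zeta)^{2m}\rangle$ is a constant multiple of $(|e|^2|\xi|^2-(e\cdot\xi)^2)^m$.

It follows that $\langle\Phi_i(\xi^+)\Psi_j(\xi^-)\rangle$ is a polynomial in $\xi$ and $\cos\theta$, homogeneous of degree $q_1+q_2$ in $\xi$. It vanishes at $\theta=0$, where $\xi^-=0$, so its coefficients are $O(\theta^2)$. This proves the assertion about $B$.

The homogeneous parts $\Phi^{(q)}$ solve the triangular system

$$\frac d{dt}\Phi^{(q)}=L\Phi^{(q)}+\sum_{q_1+q_2=q}B(\Phi^{(q_1)},\Phi^{(q_2)}).$$

The forcing is orthogonal to $\ker L$. For $q=1$ it is absent, and for $q\ge3$ the kernel has no component of degree $q$. For $q=2$, orthogonality follows from

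$$\sum_{i,j}n_in_j\int|x|^2\,dQ_{ij}(F_i,F_j)=0,\qquad F_i=\Gamma[\Phi_i^{(1)}],$$

which holds because $|x'|^2+|y'|^2=|x|^2+|y|^2$.

On $V_k$ we have $L\le-\lambda$. By induction on $q$, the forcing is $O(e^{-2\lambda t})$, and Duhamel's formula shows that $e^{\lambda t}\Phi^{(q)}(t)$ converges to an element of $\ker(L+\lambda)$. Finally, $\Phi(t)$ is a polynomial of degree at most $k$ in $\Phi^0$, with linear part $e^{tL}\Phi^0$. The remaining assertions follow by passing to the limit. ∎

### A.3 Proof of Proposition 2.2

Work on a bounded time interval, and put $Z(t)=\max_i\sup_h\max\{z_i(h,t),0\}/h^2$. This function is bounded and measurable. Let $\nu=\max_i\sum_jn_j\beta_{ij}((\varepsilon,\pi))$. The hypothesis gives

$$\partial_tz_i+\nu z_i\le\big[(\nu+C')Z+o_\varepsilon\big]h^2.$$

Here $C'=C\max_i\sum_jn_j\int s^2d\beta_{ij}$ is independent of $\varepsilon$. Therefore

$$e^{\nu t}Z(t)\le\int_0^te^{\nu t'}\big[(\nu+C')Z(t')+o_\varepsilon\big]dt'.$$

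Gronwall's lemma gives $Z(t)\le o_\varepsilon\,te^{C't}$. Let $\varepsilon\to0$. ∎

### A.4 Proof of Proposition 2.3

We use the smoothing effect of the gain term, which goes back to [18, 5], and a splitting into a regular part and a part of small mass, in the spirit of [7]. For $d\in\{1,2\}$ and $\delta>0$ set

$$[\omega]_d=\sup_\xi|\xi|^d|\hat\omega(\xi)|,\qquad\mathcal N(F)=\mathcal N_{d,\delta}(F)=\inf_\omega\big\{\|F-\omega\|+\delta[\omega]_d\big\},$$

where $\omega$ ranges over finite signed measures. This is a seminorm bounded by $\|\cdot\|$, and Gaussian convolution does not increase it.

Moreover, $\mathcal N(F)\le\liminf_{\tau\to0}\mathcal N(F*\gamma_\tau)$. Indeed, near-minimizers for $F*\gamma_\tau$ are bounded in total variation. They have a vague cluster point, and both terms in the infimum are lower semicontinuous under this convergence.

Call a family $F(t)$ *$d$-regular* if $\lim_{\delta\to0}\limsup_{t\to\infty}\mathcal N_{d,\delta}(F(t))=0$. Equivalently, for each $\epsilon>0$ and all large $t$, $F(t)$ is within $\epsilon$ in norm of a measure $\omega(t)$ with $[\omega(t)]_d\le C_\epsilon$.

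**Step 1: reduction to large angles.** Choose $\theta_0>0$ so small that, for every $i$,

$$\nu_i:=\sum_jn_j\beta_{ij}((\theta_0,\pi))>0,\qquad\sum_jn_j\int_0^{\theta_0}(r^{-2}-1)\,d\beta_{ij}\le\nu_i/2.$$

Put $D_{ij}(t)=\int_{\theta_0}^\pi\mathcal C(\mu_i,\mu_j)\,d\beta_{ij}$. By (2.1), $\mathcal N(\mathcal C(F,\mu_j))\le r^{-d}\mathcal N(F)$. Together with (1.7), this gives

$$\mathcal N\big(\mathcal C(\mu_i,\mu_j)*\gamma_\tau\big)\le r^{-d}\,\mathcal N(\mu_i*\gamma_\tau).$$

Apply (2.4) to $\mu_i*\gamma_\tau$, removing the angles $\theta<\varepsilon$ by means of (1.3), and let $\varepsilon\to0$. We obtain

$$\frac d{dt}\mathcal N(\mu_i*\gamma_\tau)\le-\frac{\nu_i}2\mathcal N(\mu_i*\gamma_\tau)+\sum_jn_j\mathcal N(D_{ij}).$$

Integrating and letting $\tau\to0$, we conclude that $\mu_i$ is $d$-regular whenever all the $D_{ij}$ are.

**Step 2: $d=1$.** With $b^0=b_{ij}\mathbf 1_{\{\theta>\theta_0\}}$, which is integrable on the sphere,

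$$\int\psi\,dD_{ij}=\iint\!\!\int_{S^2}\psi(az+\bar a|g|\sigma)\,b^0\Big(\frac g{|g|}\cdot\sigma\Big)d\sigma\,\mu_i(dx)\mu_j(dy).$$

Restrict the integral to $|g|>\epsilon$. By weak convergence to $\gamma$, this changes $D_{ij}$ by $O(\epsilon^3)$ in norm for large $t$. Then replace $b^0$ by a polynomial $\tilde b$ at distance at most $\epsilon$ from it in $L^1(S^2)$. This changes the measure by at most $\epsilon$.

An integration by parts in the cosine of the angle between $\sigma$ and $\xi$ gives

$$\Big|\int_{S^2}e^{i\bar a|g|\sigma\cdot\xi}\,\tilde b\Big(\frac g{|g|}\cdot\sigma\Big)d\sigma\Big|\le\frac{C_{\tilde b}}{|g|\,|\xi|}.$$

The resulting measure $\omega$ thus has $[\omega]_1\le C_\epsilon$. Hence the $D_{ij}$ are 1-regular, and by Step 1 so are the $\mu_i$.

**Step 3: $d=2$.** Choose $\omega_i(t)$ within $\epsilon<1$ of $\mu_i(t)$, with $[\omega_i]_1\le C_\epsilon$. The measure

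$$\int_{\theta_0}^{\pi-\epsilon}\mathcal C(\omega_i,\omega_j)\,d\beta_{ij}$$

differs from $D_{ij}$ by at most $C\epsilon+\beta_{ij}((\pi-\epsilon,\pi))$ in norm. By (2.1), $[\mathcal C(\omega_i,\omega_j)]_2\le C_\epsilon^2/(rs)$, and $rs$ is bounded below on the range of integration. Hence the $D_{ij}$ are 2-regular, and so are the $\mu_i$.

**Step 4: convergence.** For large $t$, take $\omega(t)$ within $\epsilon<1$ of $\mu_i(t)$, with $|\hat\omega|\le\min\{2,C_\epsilon|\xi|^{-2}\}$. This bound is square integrable on $\mathbb R^3$. By Plancherel's theorem, $\omega-\omega*\gamma_\tau\to0$ in $L^2$ as $\tau\to0$, uniformly in $t$. The same then holds in $L^1$ on every ball. Outside a large ball we use the tightness of $\mu_i(t)$. Since $\epsilon$ is arbitrary,

$$\lim_{\tau\to0}\limsup_{t\to\infty}\|\mu_i(t)-\mu_i(t)*\gamma_\tau\|=0.$$

For fixed $\tau$, (2.6) and (2.9) give $\|(\mu_i(t)-\gamma)*\gamma_\tau\|\to0$ as $t\to\infty$. Finally, $\|\gamma*\gamma_\tau-\gamma\|\to0$ as $\tau\to0$. The triangle inequality completes the proof. ∎
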